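# Michael's problem beyond multiplicative convexity, and a counterexample to Mazur's problem under CH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acuaviva proved that characters on commutative complete m-convex algebras are bounded. We replace m-convexity by much weaker growth conditions. In particular, every character on a commutative $B_0$-algebra in which the exponential series converges is continuous. We also show, assuming the continuum hypothesis, that some commutative $B_0$-algebra has a discontinuous character.

## 1. Introduction

All algebras are complex and commutative, with jointly continuous multiplication. They need not be unital. A *character* is a nonzero multiplicative linear functional. A *$B_0$-algebra* is a complete metrizable locally convex algebra. An algebra is *m-convex* if its topology is given by submultiplicative seminorms.

### Previous results

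The question whether characters on $B_0$-algebras are continuous is attributed to Mazur. Michael [Mi] posed it for m-convex algebras. The best result I know is Acuaviva's solution of Michael's problem [Ac]:

> Every character on a complete Hausdorff m-convex algebra is bounded on bounded sets. Hence every character on an m-convex $B_0$-algebra is continuous.

The same statements are claimed in [Pa]. Without m-convexity I know only of results under special hypotheses, such as a condition on powers of null sequences [HN] or the existence of an orthogonal basis [EA].

By Mitiagin, Rolewicz and Żelazko [MRZ], a $B_0$-algebra is m-convex exactly when *all* entire power series converge at all its elements. We show that *one* series, the exponential, already forces characters to be continuous.

### New results

A *gauge* on $A$ is a continuous function $p\ge0$ with $p(ta)=|t|p(a)$ such that $p^s$ is subadditive for some $s\in(0,1]$. The algebra is *locally pseudoconvex* if the sets $\{p\le1\}$ form a neighbourhood base at $0$. This includes all locally convex algebras.

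**Theorem A.** Let $A$ be a complete metrizable locally pseudoconvex algebra. Suppose that for each $a\in A$ and each gauge $p$ there is $d$ with
$$p(a^k)\le(2k)^{dk}\qquad(k\ge1).\tag{E}$$
Then every character on $A$ is continuous. In particular, this holds for every $B_0$-algebra in which $\sum_{k\ge1}a^k/k!$ converges for all $a$.

Put $\lambda(k)=2+\log^*k$, where $\log^*k$ is the number of logarithms needed to bring $k$ to a value at most $1$.

**Theorem B.** Let $A$ be a complete Hausdorff locally convex algebra. Suppose that for each bounded set $B$ and each continuous seminorm $p$ there is $C$ with
$$p(b_1\cdots b_k)\le\lambda(k)^{Ck}\qquad(k\ge1,\ b_i\in B).$$
Then every character on $A$ is bounded on bounded sets.

An m-convex algebra satisfies this hypothesis with $2$ in place of $\lambda(k)$, so Theorem B contains the main theorem of [Ac]. Section 4 gives a $B_0$-algebra covered by Theorem A that is not m-convex.

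**Theorem C.** Assume the continuum hypothesis (CH). There is a unital $B_0$-algebra with a discontinuous character. In this algebra, for each element $a$ and each continuous seminorm $p$, there is $C$ with $p(a^k)\le\exp(k^{C\log k})$ for all $k\ge2$.

Thus, if ZFC is consistent, it cannot prove Theorem A with (E) omitted. I do not know whether CH is needed in Theorem C. Noncommutative algebras are not treated here.

### Sources of the methods

Theorem A follows the strategy of [Ac], which is to construct maps into $\mathbb C^2$ that grow along a flag. The Oka theorems used there give no growth bounds. Our new ingredient is Proposition 3.1, an extension theorem with such bounds. Its proof makes quantitative ideas of Andersén–Lempert [AL], Kusakabe [K1, K2] and Forstnerič–Wold [FW]. We also use the Baire and polarization argument of [MRZ], and a correction of Bézout identities in the manner of Arens [Ar].

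Theorem C rests on a connectedness theorem for level sets of slowly growing functions, Proposition 5.4. It was suggested by the Casorati–Weierstrass theorems of Sibony–Wong [SW], and by the work of Nishino, Yamaguchi and Suzuki on parabolic fibres (see [Br]).

### Quoted results

We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm, and put $b\cdot u=\sum b_iu_i$.

**(S)** (Skoda [Sk].) Let $D\subset\mathbb C^m$ be pseudoconvex, $\varphi$ plurisubharmonic on $D$, and $u:D\to\mathbb C^2\setminus\{0\}$ holomorphic. If $I=\int_D|u|^{-6}e^{-\varphi}<\infty$, there is a holomorphic $b$ with $b\cdot u=1$ and $\int_D|b|^2|u|^{-4}e^{-\varphi}\le2I$.

**(OT)** (Ohsawa–Takegoshi [OT]; see [MV, §4.1].) Let $g$ be a bounded holomorphic function on a Stein surface $Y$, with $dg\ne0$ on $Y_0=\{g=0\}$. For every $L^2$ holomorphic 1-form $\omega$ on $Y_0$, there is an $L^2$ holomorphic 2-form on $Y$ equal to $dg\wedge\omega$ along $Y_0$.

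**(R1)** [FK, Ch. II] Given two distinct points of a connected Riemann surface, there is a meromorphic 1-form whose only poles are simple poles at these points, with residues $1$ and $-1$, and which is $L^2$ outside any neighbourhood of them.

**(R2)** [AS, Ch. IV] Suppose a connected open Riemann surface carries a sequence of smooth compactly supported functions, eventually equal to $1$ on each compact set, whose Dirichlet integrals tend to $0$. Then its bounded subharmonic functions are constant.

## 2. A functional calculus

Let $\exp_h$ be the $h$-fold iterate of $\exp$. A family of entire maps on $\mathbb C^n$ is *tame* if there is $h\ge1$ such that all its members satisfy $\|f(z)\|\le\exp_h(\|z\|)$. Tame functions form an algebra.

**Lemma 2.1.** Let $A$ be as in Theorem A, and unital. For each $a\in A^n$, substitution in the Taylor series defines a unital homomorphism $f\mapsto f(a)$ from the tame functions to $A$. If $f$ ranges over a tame family and $a$ over a bounded set, the elements $f(a)$ form a bounded set.

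*Proof.* Put $\ell(k)=\lceil\log(k+2)\rceil$. Let $\ell_h$ be its $h$-fold iterate, with $\ell_0(k)=k$. We claim that for each $h\ge0$ and each gauge $p$ there are a gauge $q$ and a constant $C$ such that
$$p(a_1\cdots a_k)\le(2\ell_h(k))^{Ck}\quad\text{whenever all }q(a_i)\le1.\tag{1}$$

By (E) and Baire's theorem there are $a_0$, $d$ and a gauge $q$ such that $p(a^k)\le(2k)^{dk}$ for all $k$ whenever $q(a-a_0)\le1$. Let $q^s$ be subadditive, and put $b_i=k^{-1/s}a_i$. The identity
$$k!\,b_1\cdots b_k=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Big(a_0+\sum_{i\in I}b_i\Big)^k$$
gives (1) for $h=0$.

Suppose (1) holds for $h$. Given $p$, take $q,C$ from the case $0$. Then take $q',C'$ from the case $h$ applied to $q$. Split $k$ factors with $q'(a_i)\le1$ into $m=\lceil k/\ell(k)\rceil$ blocks of length at most $\ell(k)$. By homogeneity,
$$p(a_1\cdots a_k)\le(2m)^{Cm}(2\ell_{h+1}(k))^{C'k}.$$
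Since $m\log(2m)=O(k)$, this proves (1) for $h+1$.

Now let $f=\sum c_\alpha z^\alpha$ satisfy $|f(z)|\le\exp_h(\|z\|)$. For large $k$, define $r_k$ by $\exp_h(r_k)=e^k$. Then $r_k\to\infty$ and $\ell_h(k)=O(\log r_k)$. Cauchy's estimate gives $|c_\alpha|\le(e/r_k)^k$ for $|\alpha|=k$. By (1),
$$p(c_\alpha a^\alpha)^{1/|\alpha|}\to0\qquad(|\alpha|\to\infty),$$
uniformly for such $f$ and for $a$ in a bounded set. This gives uniform convergence of the series, and the boundedness assertion.

The products of the Taylor polynomials of tame functions $f$ and $g$ form a tame family converging coefficientwise to $fg$. The uniform convergence just proved therefore gives $(fg)(a)=f(a)g(a)$. ∎

## 3. Extension with growth bounds

In any $\mathbb C^n$, let $L_k=\{z_1=\dots=z_k=0\}$, with $L_0=\mathbb C^n$. Let $\pi_k$ be the coordinate projection onto $L_k$.

**Proposition 3.1.** Let $N\ge0$ and $2\le r_0\le\dots\le r_N$. Let $F:\mathbb C^N\to\mathbb C^2$ be tame, with $\|F\|\ge r_k$ on $L_k$ for $0\le k\le N$. For every $\varepsilon_0\in(0,1)$ and $M_0>0$, there is a tame $G:\mathbb C^N\times\mathbb C\to\mathbb C^2$ such that
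$$G(z',0)=F(z'),\qquad\|G\|\ge r_k-\varepsilon_0\ \text{ on }L_k\ \ (0\le k\le N),\qquad\|G(0,1)\|\ge M_0.$$

### Conventions

Put $n=N+1$ and write $z=(z',y)\in\mathbb C^n$. Fix an iterated exponential $\mu$ with $\mu(r)\ge r+2$ and $\|F(z')\|\le\mu(\|z'\|)$.

The lemmas below have a parameter $S\ge4$. A quantity is *controlled* if it is at most $\exp_h(S)$, where $h$ depends only on $N$ and $\mu$. Sums, products and powers of controlled quantities are controlled. So is the result of iterating $x\mapsto(Cx)^C$ a controlled number of times, when $C$ and the initial value are controlled.

An entire map $f(z,w)$, where $w$ stands for at most two auxiliary variables, has *size at most $T$* (with $T\ge1$) if
$$\|f(z,w)\|\le(\mu(\|z\|)+\|w\|)^T.$$
It is then a polynomial in $w$ of degree at most $T$. The following facts follow from the definition and Cauchy's estimates.

- Controlled size is preserved by taking coefficients or derivatives in $w$, and by sums and products with a controlled number of terms.
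- Substituting a map of size at most $T'$ for $w$ gives size at most $T(T'+1)$. So a controlled number of such substitutions preserves controlled size.
- A linear substitution of norm at most $1$ in $z$ does not increase size.
- A map of controlled size, and its derivatives of any fixed order, are controlled on polydiscs of controlled radius.

A *controlled polynomial* is one whose degree and coefficients are controlled. It has controlled size.

An *$S$-box* is a product of $n$ closed rectangles in $\mathbb C$, possibly degenerate, with sides parallel to the axes. Each rectangle is required to contain $0$ and to lie in $[-S,S]+i[-S,S]$.

### Two approximation lemmas

**Lemma 3.2.** Let $0<\eta\le1$ and $m\le n+2$. Let $Q\subset\mathbb C^m$ be a product of compact convex plane sets or, if $m=1$, a union of two compact convex sets separated by a vertical strip of width $5\eta$. Let $u$ be holomorphic on the $2\eta$-neighbourhood of $Q$. If $\max_Q\|z\|$, $\sup|u|$, $1/\eta$ and $1/\delta$ are controlled, then some controlled polynomial is within $\delta$ of $u$ on $Q$.

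*Proof.* Apply Cauchy's formula in each variable, on the boundary of the $\eta$-neighbourhood of the corresponding factor $Q_j$, and pass to Riemann sums. The total weight of these sums is controlled. It therefore suffices to approximate $1/(\zeta-z)$ on $Q_j$ when $\operatorname{dist}(\zeta,Q_j)=\eta$.

Such a $\zeta$ can be joined to a point $\zeta_0$ with $|\zeta_0|>4\max_{Q_j}|z|$ by a path of controlled length that stays at distance at least $\eta$ from $Q_j$. The constant $P=1/\zeta_0$ satisfies $|1-(\zeta_0-z)P|\le1/4$ on $Q_j$.

Suppose a polynomial $P$ satisfies this inequality at some point of the path. Then $|P|\le5/(4\eta)$ on $Q_j$. Hence $|1-(\zeta'-z)P|\le1/2$ for every $\zeta'$ within $\eta/5$ of that point. Replacing $P$ by $P(2-(\zeta'-z)P)$ squares this error.

A controlled number of such steps reaches $\zeta$, and a controlled number of further steps gives the required accuracy. The degree and coefficients remain controlled. ∎

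**Lemma 3.3.** Let $Q\subset\mathbb C^m$, with $m\le n+2$, be a product of compact convex plane sets, of controlled radius. Let $u:\mathbb C^m\to\mathbb C^2$ be entire. Suppose that $\|u\|$ is controlled on the $2$-neighbourhood of $Q$, that $1/\|u\|$ is controlled on $Q$, and that $1/\delta$ is controlled. Then there is a controlled polynomial map $b$ with $|1-b\cdot u|\le\delta$ on $Q$.

*Proof.* By Cauchy's estimates, $1/\|u\|$ is controlled on the $3\eta$-neighbourhood of $Q$, for some $\eta$ with $1/\eta$ controlled. On this convex set, (S) with $\varphi=0$ solves $b\cdot u=1$ with controlled $L^2$ norm. By the mean value inequality, $b$ is controlled on the $2\eta$-neighbourhood. Apply Lemma 3.2. ∎

### Joining nearby maps by entire curves

**Lemma 3.4.** Let $K$ be an $S$-box, and let $\frac12\le\rho_0\le\dots\le\rho_N\le S$. There is $\theta>0$, with $1/\theta$ controlled, for which the following holds.

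Let $f,g:\mathbb C^n\to\mathbb C^2$ have size at most $S$. Suppose $\|f\|\ge\rho_k$ on $K\cap L_k$ for $0\le k\le N$, and $\|f-g\|\le\theta$ on $K$. Then there are maps $H_1,H_2,H_3:\mathbb C^n\times\mathbb C\to\mathbb C^2$ of controlled size such that:

1. $H_1(\cdot,0)=f$, $H_3(\cdot,1)=g$, and $H_i(\cdot,1)=H_{i+1}(\cdot,0)$ for $i=1,2$;
2. $H_i(z,t)=f(z)$ whenever $f(z)=g(z)$;
3. $\|H_i(z,t)\|\ge\rho_k-1/S$ for all $z\in K\cap L_k$ and all $t\in\mathbb C$.

*Proof.* Put $\varepsilon=1/S$. We shall shrink the forbidden balls by automorphisms of $\mathbb C^2$ that nearly fix $f(z)$, and then use lines missing the shrunken balls.

*Step 1: the lines.* Lemma 3.3 gives $b$ with $|b\cdot f|\ge1/2$ on $K$. A controlled multiple $v$ of $(-b_2,b_1)$ then satisfies $|\det(f,v)|\ge\|f\|+2$ on $K$. Put
$$v_1=v+(1,0),\qquad v_2=v+(0,1),\qquad v_3=v.$$
Then $|\det(f,v_i)|\ge2$ on $K$. Choose $\kappa\in(0,1/4]$, with $1/\kappa$ controlled, such that $\kappa\|v_i\|<1/2$ on $K$. For $z\in K$,
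$$\|w-f(z)\|\le\kappa\ \Longrightarrow\ (w+\mathbb Cv_i(z))\cap\{\|c\|\le\kappa\}=\varnothing.\tag{2}$$
Indeed, $|\det(c,v_i(z))|$ exceeds $1$ on the line and is less than $1$ on the ball.

*Step 2: a holomorphic cutoff.* Put
$$Q_k=(K\cap L_k)\times\{c\in\mathbb C^2:\|c\|\le\rho_k-\varepsilon/2\}.$$
Given $\delta$ with $1/\delta$ controlled, we construct $\beta(z,c)$ of controlled size such that
$$\beta(z,f(z))\equiv1,\qquad|\beta|\le\delta\ \text{ on }Q_0\cup\dots\cup Q_N.$$

Lemma 3.3 gives functions $\gamma_k=1-b^{(k)}(z,c)\cdot(f(z)-c)$ of controlled size. They equal $1$ on the graph of $f$, and we can make $|\gamma_k|$ less than the reciprocal of any prescribed controlled quantity on $Q_k$.

Take $\beta_N=\gamma_N$ with $|\gamma_N|\le\delta/n$ on $Q_N$. For $k=N-1,\dots,0$, put
$$\beta_k(z,c)=\beta_{k+1}(\pi_{k+1}z,c)+\gamma_k(z,c)\big(\beta_{k+1}(z,c)-\beta_{k+1}(\pi_{k+1}z,c)\big),$$
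choosing $\gamma_k$ so that the second summand has modulus at most $\delta/n$ on $Q_k$.

Then $\beta_k=1$ on the graph of $f$, and $\beta_k=\beta_{k+1}$ over $L_{k+1}$. The map $(z,c)\mapsto(\pi_{k+1}z,c)$ sends $Q_k$ into $Q_{k+1}$. By induction, $|\beta_k|\le(n-k)\delta/n$ on $Q_k\cup\dots\cup Q_N$. There are only $n$ stages, so $\beta=\beta_0$ has controlled size.

*Step 3: the automorphisms.* Put
$$P(z,c)=\beta(z,c)\det(f(z),c),\qquad X=(\partial P/\partial c_2,\,-\partial P/\partial c_1).$$
Then $X(z,f(z))=f(z)$. By Cauchy's estimates, we can fix $\delta$ in Step 2 so that
$$\|X(z,c)\|\le\kappa/4\qquad(z\in K\cap L_k,\ \|c\|\le\rho_k-\varepsilon).\tag{3}$$

The powers $(c_1+jc_2)^d$, for $0\le j\le d$, form a basis of the binary forms of degree $d$. Their coefficient matrix has integer entries. By Cramer's rule we can therefore write
$$P=\sum_{j=0}^DP_j(z,c_1+jc_2),$$
with $D$ controlled and each $P_j$ of controlled size. Thus $X=\sum_jP_j'(z,c_1+jc_2)\,(j,-1)$, where the prime denotes the derivative in the last variable.

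For $0<\sigma\le1/2$, let $T_z$ be the composition of the shears
$$c\mapsto c+\sigma P_j'(z,c_1+jc_2)\,(j,-1)\qquad(0\le j\le D),$$
followed by multiplication by $1-\sigma$. The $j$-th shear preserves $c_1+jc_2$, so it is inverted by changing the sign of $\sigma$.

By Taylor's formula there is a controlled $C\ge2$ such that, for $\sigma\le1/C$, $z\in K$ and $\|c\|\le S+\max_K\|f\|+1$,
$$\|T_z(c)-c-\sigma(X(z,c)-c)\|\le C\sigma^2,\qquad\|X(z,c)-c\|\le C\|c-f(z)\|.\tag{4}$$

Fix a controlled integer $m$ with $e^{-m}S\le\kappa/2$. Let $\sigma=1/J$, where $J$ is a controlled integer large enough for the estimates below, and put $\Phi_z=T_z^{\,mJ}$. Both $\Phi_z(c)$ and $\Phi_z^{-1}(c)$ have controlled size.

Suppose $C\sigma\le\kappa/4$. For $z\in K\cap L_k$ and $\|c\|\le\rho_k-\varepsilon$, (3) and (4) give
$$\|T_z(c)\|\le(1-\sigma)\|c\|+\sigma\kappa/2.$$
Since $\rho_k-\varepsilon\ge\kappa$, this ball is invariant under $T_z$. Iterating,
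$$\|\Phi_z(c)\|\le\kappa\qquad(z\in K\cap L_k,\ \|c\|\le\rho_k-\varepsilon).\tag{5}$$

For $z\in K$ and $\|c-f(z)\|\le1$, (4) gives
$$\|T_z(c)-f(z)\|+\sigma\le(1+C\sigma)\big(\|c-f(z)\|+\sigma\big).$$
Provided $2\sigma e^{Cm}\le1$, it follows that
$$\|c-f(z)\|\le\sigma\ \Longrightarrow\ \|\Phi_z(c)-f(z)\|\le2\sigma e^{Cm}.\tag{6}$$

*Step 4: the curves.* All controlled bounds above are uniform in $f$, so we may take $\theta\le\sigma$ independent of $f$. Write
$$\Phi_z(g(z))-\Phi_z(f(z))=(d_1,d_2),\qquad d_3=-d_1-d_2.$$
Then $(d_1,d_2)=\sum_id_iv_i$. Define
$$w_0=\Phi_z(f(z)),\qquad w_i=w_{i-1}+d_iv_i,\qquad H_i(z,t)=\Phi_z^{-1}(w_{i-1}+td_iv_i).$$
These maps have controlled size and satisfy properties 1 and 2. By (6), for a sufficiently large controlled $J$, every $w_i$ is within $\kappa$ of $f$ on $K$. Then (2) and (5) give property 3. ∎

### Moving one face of a box

**Lemma 3.5.** Let $K\subset K'$ be $S$-boxes with $K=K'\cap\{\operatorname{Re}\xi\le0\}$, where $\xi(z)=\iota z_j-a$, $\iota\in\{\pm1,\pm i\}$ and $a\ge0$. Let $1\le\rho_0\le\dots\le\rho_N\le S$, with $\rho_k\le r_k$. Suppose $G$ has size at most $S$, $G(z',0)=F(z')$, and $\|G\|\ge\rho_k$ on each $K\cap L_k$.

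Then there is $G'$ of controlled size with
$$G'(z',0)=F(z'),\qquad\|G'-G\|\le1/S\ \text{ on }K,\qquad\|G'\|\ge\rho_k-1/S\ \text{ on each }K'\cap L_k.$$

*Proof.* Put $\varepsilon=1/(3S)$ and $K^+=K'\cap\{\operatorname{Re}\xi\le\eta\}$. Every point of $K^+\cap L_k$ is within $\eta$ of $K\cap L_k$. So we can choose $\eta\in(0,1]$, with $1/\eta$ controlled, such that $\|G\|\ge\rho_k-\varepsilon$ on $K^+\cap L_k$.

The maps $G(z',sy)$, for $0\le s\le1$, satisfy the same lower bounds and have size at most $S$. Their derivative in $s$ is controlled on $K^+$. Divide $[0,1]$ into a controlled number of sufficiently short intervals. Apply Lemma 3.4 on $K^+$, with parameter $3S$, to each consecutive pair of maps.

This gives a controlled number $M$ of maps $H_1,\dots,H_M$ of controlled size with
$$H_1(z,0)=F(z'),\qquad H_i(z,1)=H_{i+1}(z,0),\qquad H_M(z,1)=G(z).$$
Moreover $H_i(z,t)=F(z')$ when $y=0$, and $\|H_i\|\ge\rho_k-2\varepsilon$ on $(K^+\cap L_k)\times\mathbb C$.

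Choose $\delta\in(0,1]$, with $1/\delta$ controlled, such that $M\delta\|\partial_tH_i\|\le\varepsilon$ on $K'\times\{|t|\le2\}$ for all $i$. Put $x_i=\eta(1-i/M)$. Lemma 3.2 gives controlled polynomials $\varphi_i$ in one variable such that, on $\xi(K')$,
$$|\varphi_i(\zeta)-1|\le\delta\ \text{ if }\operatorname{Re}\zeta\le x_i,\qquad|\varphi_i(\zeta)|\le\delta\ \text{ if }\operatorname{Re}\zeta\ge x_{i-1}.$$
Define
$$G'(z)=F(z')+\sum_{i=1}^M\big(H_i(z,\varphi_i(\xi(z)))-H_i(z,0)\big).$$
This map has controlled size and equals $F$ on $\{y=0\}$. For $z\in K'$, telescoping shows that $G'(z)$ is within $\varepsilon$ of

- $G(z)$, if $\operatorname{Re}\xi(z)\le0$;
- $H_i(z,\varphi_i(\xi(z)))$, if $x_i\le\operatorname{Re}\xi(z)\le x_{i-1}$;
- $F(z')$, if $\operatorname{Re}\xi(z)\ge\eta$.

In each case the displayed vector has norm at least $\rho_k-2\varepsilon$ when $z\in L_k$. ∎

### Proof of Proposition 3.1

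After possibly exchanging the target coordinates, the first coordinate of $F(0)$ has modulus at least $r_N$. Put
$$G_0(z',y)=F(z')+(0,M_1y),\qquad K_0=\{0\}\times[0,1],$$
with $M_1$ so large that $\|G_0(0,1)\|\ge M_0+1$. Then $\|G_0\|\ge r_N$ on $K_0$.

Let $E$ be an iterated exponential such that the map $G'$ in Lemma 3.5 has size at most $E(S)$. Put $S_{\nu+1}=E(S_\nu)$. Choose $S_0$ larger than $4$, $r_N$ and the size of $G_0$, and so large that $\sum1/S_\nu<\varepsilon_0$.

At stage $\nu$, obtain $K_{\nu+1}$ by moving one face of $K_\nu$ out to distance $S_\nu$ from the origin, taking the $4n$ faces in cyclic order. Apply Lemma 3.5 to $G_\nu$, with $S=S_\nu$ and $\rho_k=r_k-\sum_{i<\nu}1/S_i$. This gives $G_{\nu+1}$ of size at most $S_{\nu+1}$.

The maps $G_\nu$ converge locally uniformly to an entire map $G$ with the three required properties. It remains to bound its growth.

Suppose $S_{\nu-1}<\|z\|\le S_\nu$. Then $z\in K_{\nu+4n}$, so
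$$\|G(z)\|\le1+\mu(\|z\|)^{S_{\nu+4n}}\le1+\mu(\|z\|)^{E^{\circ(4n+1)}(\|z\|)}.$$
Hence $G$ is tame. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

By the binomial theorem, (E) passes to the unitization, so we may assume that $A$ is unital. Suppose $\chi$ is a discontinuous character. Its kernel is dense, so there are $y_m\in\ker\chi$ with $y_m\to1$.

*The maps.* Start with the constant $F_0=(3,0)$. Apply Proposition 3.1 repeatedly, each time substituting $y=1-z_{N+1}$. We obtain tame maps $F_N:\mathbb C^N\to\mathbb C^2$ with
$$F_{N+1}(z,1)=F_N(z),\qquad\|F_N\|\ge k+2+2^{-N}\ \text{ on }L_k\quad(0\le k\le N).$$

*Bézout identities.* For $1\le k\le N$ and $c\in\mathbb C^2$ with $\|c\|\le k$, consider the $(k+2)$-tuple
$$R_N^{k,c}=(F_N-c,\ z_1,\dots,z_k).$$
We claim that for fixed $N$ there is a tame family of tuples $v_N^{k,c}$ with $v_N^{k,c}\cdot R_N^{k,c}=1$.

On $L_k$ we have $|F_N-c|\ge1$. Apply (S) on $L_k$ with $\varphi=|z|^2$; the case $k=N$ is trivial. By the mean value inequality, the resulting solutions of $b\cdot(F_N-c)=1$ form a tame family. The function $w=1-(b\circ\pi_k)\cdot(F_N-c)$ vanishes on $L_k$, so
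$$w=\sum_{j=1}^kz_j\,\frac{w\circ\pi_{j-1}-w\circ\pi_j}{z_j}.$$
The quotients are entire, and they form a tame family by the maximum principle. This proves the claim.

Suppressing the superscripts $k,c$, define
$$u_k=v_k,\qquad u_{N+1}=u_N+(1-u_N\cdot R_{N+1})\,v_{N+1}\quad(N\ge k).$$
Then $u_N\cdot R_N=1$ and $u_{N+1}(z,1)=u_N(z)$. For each $N$, the tuples $u_N^{k,c}$ form a tame family.

*Substitution.* We choose $x_1,x_2,\dots$ among the $y_m$, starting with $x_1=y_1$. Fix a complete translation-invariant metric on $A$. Suppose $x_1,\dots,x_N$ have been chosen.

The components of $F_{N+1}-F_N$, and of all $u_{N+1}^{k,c}-u_N^{k,c}$ with $k\le N$, have the form $(z_{N+1}-1)w$, where $w$ ranges over a tame family. By Lemma 2.1, the elements $w(x_1,\dots,x_N,y_m)$ form a bounded set. By joint continuity, their products with $y_m-1$ tend to $0$ uniformly in $w$. Choose $x_{N+1}=y_m$ so that all these products lie within $2^{-N}$ of $0$.

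The limits
$$f=\lim_NF_N(x_1,\dots,x_N)\in A^2,\qquad u^{k,c}=\lim_Nu_N^{k,c}(x_1,\dots,x_N)\in A^{k+2}$$
now exist, and
$$u^{k,c}\cdot(f-c,\ x_1,\dots,x_k)=1\qquad(k\ge1,\ \|c\|\le k).$$
Take $c=(\chi(f_1),\chi(f_2))$ and $k\ge\max(1,\|c\|)$. Applying $\chi$ to this finite sum of products gives $0=1$, a contradiction. ∎

### An example, and the proof of Theorem B

Let $\mathcal L$ consist of the formal series $f=\sum_{\alpha\ne0}c_\alpha z^\alpha$ in countably many variables $z_1,z_2,\dots$ such that
$$p_n(f)=\sum_\alpha|c_\alpha|\,\lambda(|\alpha|)^{n|\alpha|}<\infty\qquad(n\ge1).$$
This is a Fréchet space. We claim that for $d=d_1+\dots+d_k$,
$$\lambda(d)^{nd}\le C_n\sqrt{k!}\,\prod_i\lambda(d_i)^{4nd_i}.\tag{7}$$

We may assume $d\ge16$. If $d_i\ge\log\log d$, then $\lambda(d)\le\lambda(d_i)+2\le\lambda(d_i)^2$. So (7) holds when these $d_i$ sum to at least $d/2$. Otherwise $d\le2k\log\log d$. Then $d$ is bounded for each $k$, and $d\log\lambda(d)=o(k\log k)$ as $k\to\infty$. Again (7) holds.

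It follows that
$$p_n(f_1\cdots f_k)\le C_n\sqrt{k!}\,\prod_ip_{4n}(f_i).$$
So $\mathcal L$ is a $B_0$-algebra in which every exponential series converges. It is not m-convex, because $p_1(z_1^k)^{1/k}=\lambda(k)\to\infty$.

Now let $A$ be as in Theorem B, let $\chi$ be a character, and let $(b_j)$ be a bounded sequence in $A$. By the hypothesis and completeness, $z_j\mapsto b_j$ extends to a continuous homomorphism $T:\mathcal L\to A$. By Theorem A, $\chi\circ T$ is continuous. The sequence $(z_j)$ is bounded in $\mathcal L$, so $(\chi(b_j))$ is bounded. ∎

## 5. Level sets of slowly growing functions

This section does not use CH. Put
$$dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad\tau=\log(1+|z|^2),\qquad\Omega=dd^c\tau.$$

An entire function $f$ on $\mathbb C^N$ is *slow* if, for every $\varepsilon>0$,
$$\sup_{\tau\le T}\log(1+|f|^2)=O(T^{1+\varepsilon})\qquad(T\to\infty).$$
A closed complex submanifold $V\subset\mathbb C^N$ of pure dimension $m\ge0$ is *slow* if, for every $\varepsilon>0$,
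$$n_V(T):=\int_{V\cap\{\tau<T\}}\Omega^m=O(T^\varepsilon).$$

By Stokes' theorem, $n_V(T)$ is a constant times $e^{-mT}\operatorname{vol}_{2m}(V\cap\{\tau<T\})$. Hence affine subspaces are slow, and $V\times\mathbb C$ is slow whenever $V$ is. Polynomials are slow, and so are components of slow manifolds.

For $m\ge1$, Stokes' theorem also gives
$$\int_{V\cap\{\tau<T\}}d\tau\wedge d^c\tau\wedge\Omega^{m-1}=\int_0^Tn_V(s)\,ds\le Tn_V(T).\tag{8}$$

Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi_T=\psi(\tau/T)$. On a slow curve $V$, (8) gives
$$\int_Vd\psi_T\wedge d^c\psi_T\le Cn_V(2T)/T\longrightarrow0.\tag{9}$$

When $f$ is understood, we write $V_c=V\cap\{f=c\}$. "Almost every" refers to Lebesgue measure.

**Lemma 5.1.** Let $V$ be slow of dimension $m\ge1$, and let $f$ be slow. Then almost every $c$ is a regular value of $f|_V$ for which $V_c$ is empty or slow.

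*Proof.* Regularity is Sard's theorem. Put $u=\log(1+|f|^2)$, and let $\nu$ be the measure $dd^c\log(1+|c|^2)$. Fubini's theorem and integration by parts give
$$\int n_{V_c}(T)\,d\nu(c)\le\int_V\psi_T\,dd^cu\wedge\Omega^{m-1}=\int_Vu\,dd^c\psi_T\wedge\Omega^{m-1}.$$
We have
$$dd^c\psi_T=T^{-1}\psi'(\tau/T)\,\Omega+T^{-2}\psi''(\tau/T)\,d\tau\wedge d^c\tau.$$
By (8), the last integral is therefore at most $CT^{-1}n_V(2T)\sup_{\tau\le2T}u$. This is $O(T^\varepsilon)$ for every $\varepsilon>0$.

Hence, for almost every $c$, the series $\sum_j2^{-j\varepsilon}n_{V_c}(2^j)$ converges for all rational $\varepsilon>0$. Since $n_{V_c}$ is increasing, $V_c$ is slow for these $c$. ∎

**Lemma 5.2.** Let $f$ be a nonconstant holomorphic function on a connected slow curve $\Gamma$. Let $D$ be an open disc, and let $R$ be a component of $f^{-1}(D)$. Then $D\setminus f(R)$ has measure zero.

*Proof.* By (9) and (R2), bounded subharmonic functions on $\Gamma$ are constant. In particular $f$ is unbounded, so $R\ne\Gamma$.

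Suppose $D\setminus f(R)$ contains a compact set $E$ of positive area. Let $g$ be the Green potential in $D$ of area measure on $E$. It is continuous on $\overline D$, positive in $D$, zero on $\partial D$, and harmonic off $E$.

The function equal to $g\circ f$ on $R$ and to $0$ elsewhere is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic on $\Gamma$. It is also bounded and nonconstant, a contradiction. ∎

Let $V$ be a connected slow manifold of dimension $m+1$, and let $f$ be slow and nonconstant on $V$. Put $V^*=\{x\in V:d(f|_V)(x)\ne0\}$, a connected open set. The components of the sets $V^*\cap\{f=c\}$ are called *leaves*. Write $x\sim x'$ if $x$ and $x'$ lie in the same leaf.

**Lemma 5.3.** Let $R$ be a connected Riemann surface. Let $s_0,s_1:R\to V^*$ be holomorphic maps such that $f\circ s_0=f\circ s_1$ is locally biholomorphic. If $s_0(w)\sim s_1(w)$ for one $w$, then this holds for almost every $w\in R$.

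*Proof.* The set $U=\{w:s_0(w)\sim s_1(w)\}$ is open, because a path in one fibre of a submersion can be moved to nearby fibres. If $m=0$, leaves are points and the identity theorem gives the result. Assume $m\ge1$.

It suffices to show that each $w_*\in R$ has a neighbourhood $D$ such that $D\setminus U$ is null whenever $D$ meets $U$. Indeed, $\overline U$ is then open, so it equals $R$, and $R\setminus U$ is locally null.

Choose a linear map $\pi:\mathbb C^N\to\mathbb C^m$ such that $(f,\pi)|_V$ is locally biholomorphic at both points $s_i(w_*)$. Use $f\circ s_0$ to identify a small neighbourhood of $w_*$ with a disc $D=\{|c-c_*|<r\}$. For small $r$ there are open sets $O_i\supset s_i(D)$ in $V^*$ that $(f,\pi)$ maps biholomorphically onto $D\times B_i$, where $B_i$ is a ball. Each slice $O_i\cap V_c$ lies in the leaf of $s_i(c)$.

Suppose $c_0\in D\cap U$.

*Step 1: reduction to a surface.* In the leaf of $s_0(c_0)$, the points where $(f,\pi)$ is not locally biholomorphic form a proper analytic subset. Join $s_0(c_0)$ to $s_1(c_0)$ by a path $\gamma:[0,1]\to V^*$ in the leaf, avoiding this subset. Every path sufficiently close to $(c_0,\pi\circ\gamma)$ lifts under $(f,\pi)$ to a path from $O_0$ to $O_1$.

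Approximate $\pi\circ\gamma$ closely on $[0,1]$ by a polynomial map $q:\mathbb C\to\mathbb C^m$. Apply Lemma 5.1 successively to the $m$ components of $\pi(x)-q(t)$, starting on $V\times\mathbb C$. After adding an arbitrarily small constant vector to $q$, the set
$$\Sigma=\{(x,t)\in V\times\mathbb C:\pi(x)=q(t)\}$$
is a slow manifold of dimension $2$.

For small $\delta>0$, the two tubes
$$Z_i=\{(x,t)\in\Sigma:x\in O_i,\ |t-i|<3\delta\}\qquad(i=0,1)$$
are disjoint, and $(f,t)$ maps $Z_i$ biholomorphically onto $D\times\{|t-i|<3\delta\}$.

By path lifting, the discs $Z_0\cap\Sigma_c$ and $Z_1\cap\Sigma_c$ lie in the same component of $\Sigma_c$ for all $c$ near $c_0$. Moving $c_0$ slightly, we may also assume that it is a regular value of $f|_\Sigma$.

*Step 2: extending a differential.* Put
$$Y=(\Sigma\cap f^{-1}(D))\setminus\bigcup_{i=0,1}\big(Z_i\cap\{|t-i|\le\delta\}\big).$$
We check that $Y$ is Stein. Take a smooth convex nondecreasing function $\vartheta$ on $(-\infty,-\log\delta)$ that vanishes up to $-\log2\delta$ and tends to $+\infty$ at $-\log\delta$. Let $\vartheta_i$ equal $\vartheta(-\log|t-i|)$ on $Z_i\cap Y$, and $0$ elsewhere on $Y$. Then
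$$|x|^2+|t|^2+(r^2-|f-c_*|^2)^{-1}+\vartheta_0+\vartheta_1$$
is a smooth strictly plurisubharmonic exhaustion of $Y$.

Apply (R1) to the centres of the two discs in $\Sigma_{c_0}$, and take the zero form on the other components. This gives an $L^2$ holomorphic 1-form on $Y_{c_0}$ with nonzero period on the circle $|t|=2\delta$ in $Z_0$. Extend it by (OT), with $g=f-c_0$, to an $L^2$ holomorphic 2-form $\Theta$ on $Y$.

On each regular fibre $Y_c$, write $\Theta=df\wedge\omega_c$. In $Z_0\cap Y$, write $\Theta=h(c,t)\,dc\wedge dt$. The period
$$\Pi(c)=\oint_{|t|=2\delta}h(c,t)\,dt$$
is holomorphic on $D$, and $\Pi(c_0)\ne0$.

*Step 3: the period forces connectedness.* By Lemma 5.1 and Fubini's theorem, almost every $c\in D$ has all of the following properties:

- $c$ is a regular value of $f$ on both $V$ and $\Sigma$;
- $\Sigma_c$ is slow;
- $\omega_c$ is $L^2$;
- $\Pi(c)\ne0$.

Fix such a $c$. Let $C$ be the component of $\Sigma_c$ containing $Z_0\cap\Sigma_c$. Suppose $C$ misses $Z_1$. Then $C'=C\setminus(Z_0\cap\{|t|<2\delta\})$ lies in $Y_c$, and its boundary is a single circle. For large $T$, Stokes' theorem gives
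$$|\Pi(c)|=\Big|\int_{C'}d\psi_T\wedge\omega_c\Big|\le\|d\psi_T\|_{L^2(C)}\,\|\omega_c\|_{L^2(Y_c)}.$$
The right side tends to $0$ by (9), a contradiction.

So $C$ meets $Z_1$. Its projection to $V$ is a connected subset of $V_c\subset V^*$ meeting both $O_0$ and $O_1$. Hence $c\in U$. ∎

**Proposition 5.4.** Let $W\subset V$ be connected slow manifolds, and let $f$ be slow and nonconstant on $W$. Then, for almost every $c$, every component of $V_c$ meets $W$.

*Proof.* We first find a connected slow curve $\Gamma\subset W$ on which $f$ is nonconstant. If $\dim W\ge2$, choose a linear function whose differential is independent of $df$ at some point of $W$. By Lemma 5.1, one of its level sets in $W$ has a slow component on which $f$ is nonconstant. Repeat until the dimension is one.

Put $\Gamma^*=\{d(f|_\Gamma)\ne0\}\subset V^*$. Let $U$ be the union of the leaves meeting $\Gamma^*$. Cover $V^*$ by countably many charts $O\cong D\times B$, where $D$ is a disc, $B$ is a ball, and $f$ is the first coordinate.

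Suppose such a chart $O$ meets $U$. Let $s:D\to O$ be a holomorphic section of $f$. There is $w_0\in\Gamma^*\cap f^{-1}(D)$ with $s(f(w_0))\sim w_0$. Let $R$ be the component of $\Gamma\cap f^{-1}(D)$ containing $w_0$.

Apply Lemma 5.3 on the connected surface $R\cap\Gamma^*$, to the map $s\circ f$ and the inclusion. It gives $s(f(w))\sim w$ for almost every $w\in R$. Since $f$ maps null sets to null sets, Lemma 5.2 shows that $O\cap V_c\subset U$ for almost every $c\in D$.

Thus each chart either misses $U$ or has almost all its slices contained in $U$. Overlapping charts are of the same kind. Since $V^*$ is connected and $U\ne\varnothing$, all charts are of the second kind. Together with Sard's theorem, this gives $V_c\subset U$ for almost every $c$. ∎

## 6. Proof of Theorem C

### The algebra

For $n\ge0$, put $w_n(0)=0$ and $w_n(d)=\exp(4^n(\log d)^2)$ for $d\ge1$. Let $\mathcal A$ consist of the formal series $f=\sum c_\alpha z^\alpha$ in countably many variables such that
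$$p_n(f)=\sum_\alpha|c_\alpha|\,e^{w_n(|\alpha|)}<\infty\qquad(n\ge0).$$
This is a Fréchet space of cardinality $2^{\aleph_0}$.

If $d=d_1+\dots+d_k\ge k^2$, then some $d_i\ge\sqrt d$, and hence $w_n(d)\le w_{n+1}(d_i)$. It follows that
$$p_n(f_1\cdots f_k)\le e^{w_n(k^2)}\prod_ip_{n+1}(f_i).$$
So $\mathcal A$ is a unital $B_0$-algebra with the growth stated in Theorem C.

We have $p_n(z_j)=e$ for all $n$ and $j$, so $z_j/j\to0$. It therefore suffices to construct a character with $\chi(z_j)=j$ for every $j$.

Regard elements of $\mathcal A$ as functions on $X=\bigcup_N\mathbb C^N$, the space of finitely supported sequences. On $\mathbb C^N\cap\{\tau\le T\}$,
$$|f|\le p_0(f)\sup_de^{dT-w_0(d)}.$$
For each $\varepsilon>0$ we have $w_0(d)\ge d^{1+1/\varepsilon}$ for large $d$. So the supremum is $\exp O(T^{1+\varepsilon})$. Thus every $f\in\mathcal A$ is slow on every $\mathbb C^N$.

### Making one function constant

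Call a subset of $X$ *admissible* if it is the union of an increasing sequence of nonempty connected slow manifolds, each lying in some $\mathbb C^N$.

Suppose $W=\bigcup W^n$ and $V=\bigcup V^m$ are admissible and $W\subset V$. Then each $W^n$ lies in some $V^m$, by Baire's theorem and the identity theorem.

**Lemma 6.1.** Let $V_1\supset V_2\supset\cdots$ be admissible, and let $f\in\mathcal A$. There are $c\in\mathbb C$ and admissible sets $W_1\supset W_2\supset\cdots$ with $W_k\subset V_k\cap\{f=c\}$ for all $k$.

*Proof.* If $f$ is constant on some $V_j$, take $W_k=V_{\max(j,k)}$.

Otherwise write $V_k=\bigcup_mV_k^m$, discarding initial terms so that $f$ is nonconstant on every $V_k^m$. Choose $c$ in the open set $f(V_1^1)$ such that the conclusion of Lemma 5.1 holds for every $V_k^m$, and the conclusion of Proposition 5.4 holds for every inclusion $V_{k+1}^n\subset V_k^m$. This excludes only countably many null sets.

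For $x\in V_k$ with $f(x)=c$, let $C_k(x)$ be the union, over all large $m$, of the component of $(V_k^m)_c$ containing $x$. This set is admissible, and it has three properties.

- If $x'\in C_k(x)$, then $C_k(x')=C_k(x)$.
- If also $x\in V_{k+1}$, then $C_{k+1}(x)\subset C_k(x)$.
- $C_k(x)$ meets $V_{k+1}$. To see this, take $m$ with $V_k^m\supset V_{k+1}^1\cup\{x\}$ and use Proposition 5.4.

Choose $x_1\in V_1$ with $f(x_1)=c$. Inductively choose $x_{k+1}\in C_k(x_k)\cap V_{k+1}$. The sets $W_k=C_k(x_k)$ are as required. ∎

### The character

By CH, write $\mathcal A=\{f_\alpha:\alpha<\omega_1\}$. For each $\alpha<\omega_1$ we construct a decreasing sequence $(V_{\alpha,k})_{k\ge1}$ of admissible sets such that
$$\text{for all }\beta<\alpha\text{ and all }k,\text{ there is }l\text{ with }V_{\alpha,l}\subset V_{\beta,k}.\tag{10}$$

Start with
$$V_{0,k}=\{z\in X:z_j=j\text{ for }j\le k\}.$$
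These sets are increasing unions of affine subspaces, so they are admissible.

At a successor stage, apply Lemma 6.1 to $(V_{\alpha,k})_k$ and $f_\alpha$, and call the resulting sequence $(V_{\alpha+1,k})_k$. Then $f_\alpha$ is constant on $V_{\alpha+1,1}$.

At a limit stage $\alpha<\omega_1$, choose ordinals $\beta_1<\beta_2<\cdots$ cofinal in $\alpha$. By (10), we can successively choose $l_n$ so that $V_{\alpha,n}:=V_{\beta_n,l_n}$ lies in $V_{\beta_i,n}$ for all $i\le n$, and also in $V_{\alpha,n-1}$ when $n>1$. This preserves (10).

By (10), any finitely many of the sets $V_{\alpha,k}$ have a common point. Every $f\in\mathcal A$ is constant on one of these sets, and the constant is therefore independent of the set chosen. Call it $\chi(f)$.

On any finite subset of $\mathcal A$, the map $\chi$ agrees with evaluation at some point of $X$. So $\chi$ is linear and multiplicative, and $\chi(1)=1$. Finally, $\chi(z_j)=j$ for every $j$, so $\chi$ is discontinuous. ∎
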